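\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[british]{babel}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{quest}{Question}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\F}{\mathbb F}
\newcommand{\Mat}{\mathrm M}
\newcommand{\one}{\mathbf 1}
\newcommand{\wH}{w_{\mathrm H}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The MacWilliams extension theorem without chain conditions}
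\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{MacWilliams ring; Pseudo-injective module; Code equivalence}

\begin{abstract}
Schneider and Zumbr\"agel determined the left Artinian rings with the MacWilliams extension property. We solve the same problem for all rings: a ring is left MacWilliams if and only if it is Dedekind-finite and left pseudo-injective and each of its finite minimal two-sided ideals is principal as a left ideal. More generally, for every module alphabet over every ring, we determine exactly the code lengths in which the extension theorem holds. The criterion of Schneider and Zumbr\"agel turns out to remain valid for semilocal rings, but to fail for a countable commutative ring. We also construct a two-sided self-injective ring which is left MacWilliams and not right MacWilliams.
\end{abstract}

\maketitle

\section*{Introduction}

A theorem of MacWilliams~\cite{macwilliams} says that a linear map between codes over a finite field can preserve the Hamming weight only for the obvious reason: it permutes the coordinates and multiplies them by units. A ring over which this is true for all left linear codes is called \emph{left MacWilliams}. Wood~\cite{wood1,wood2} proved that a finite ring has this property exactly when it is Frobenius. He also showed that a finite module, used as the alphabet, has the corresponding property exactly when it is pseudo-injective with cyclic socle~\cite{wood3}.

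The passage to infinite rings began with Iovanov's work on Artin algebras~\cite{iovanov1}. Schneider and Zumbr\"agel~\cite[Thm.~4.7]{SZ} then proved that a left Artinian ring~$R$ is left MacWilliams precisely if it is left pseudo-injective and the sum of its finite minimal left ideals embeds into $R/\!\rad R$. They asked whether an Artinian left MacWilliams ring must be right MacWilliams. Iovanov~\cite{iovanov2} confirmed this by identifying the left Artinian MacWilliams rings as the products of a finite Frobenius ring and a quasi-Frobenius ring without nonzero finite modules. Guil Asensio and Srivastava~\cite{GS} showed that a left pseudo-injective ring is quasi-Frobenius if it is Noetherian on either side, and left self-injective if it is right perfect. Over arbitrary rings, Xu, Kan and Han~\cite[Prop.~5.2]{XKH} gave sufficient conditions for extendability, which concern, for instance, finite codes or rings without nonzero finite quotients. The description of left or two-sided MacWilliams rings in general, asked for by Iovanov~\cite[Question~2.2]{iovanov2} (see also~\cite[Question~1.2]{GS}), has to our knowledge remained open.

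Here we give such a description. Our main result, Theorem~\ref{theorem:main}, states that a module~$A$ over any ring has the extension property for codes of length~$n$ if and only if $A$ is pseudo-injective and directly finite and $n<\lambda(A)$. The number $\lambda(A)$, possibly infinite, is read off from the finite simple submodules of~$A$. The exact bound on the length was found by Dyshko~\cite{dyshko} for matrix modules over finite fields. For rings we deduce, in Theorem~\ref{theorem:rings}, that $R$ is left MacWilliams if and only if it is Dedekind-finite and left pseudo-injective and every finite minimal ideal of~$R$ is a principal left ideal. In the two-sided version, Theorem~\ref{theorem:two-sided}, Dedekind-finiteness is automatic.

It follows that the theorem of Schneider and Zumbr\"agel holds with ``semilocal'' in place of ``left Artinian''. Beyond that class the picture changes. A commutative MacWilliams ring may violate their socle condition and fail to be self-injective (Example~\ref{example:boolean}), and a left MacWilliams ring need not be right MacWilliams, even if it is self-injective on both sides (Example~\ref{example:asymmetric}).

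Our proof uses no Haar integration. Following Dyshko, we express preservation of weight as an identity between indicator functions of kernels. With the help of B.~H.~Neumann's covering lemma, a form of which is applied to dual modules in~\cite{SZ}, we find in every nontrivial identity a finite subquotient on which the coefficients are those of a M\"obius function. This subquotient yields both a non-cyclic semisimple submodule of the alphabet and the sharp bound on the length.

\section{Finitary socles and the critical length}\label{section:socles}

This section introduces the invariant $\lambda$ and compares it with the conditions studied in~\cite{SZ}. For standard ring theory we refer to~\cite{lam1,lam2}.

Rings have an identity, modules are left modules unless stated otherwise, and an \emph{ideal} is two-sided. The word \emph{finite} always refers to cardinality. As in~\cite{SZ}, the \emph{finitary socle} $\soc^*(A)$ of a module~$A$ is the sum of its finite simple submodules. It is the direct sum of its \emph{homogeneous components}, each of which is the sum of all copies in~$A$ of one finite simple module.

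Let $T$ be a finite simple $R$-module. Then $R/\ann T$ is a finite primitive ring, hence isomorphic to a matrix ring $\Mat_m(\F_q)$, and $T$ is its column module. We write $m(T):=m$ and $q(T):=q$. Under the identification $T^k=\F_q^{m\times k}$, each submodule consists of the matrices whose rows lie in a given subspace of~$\F_q^k$. Thus $T^k$ is cyclic if and only if $k\le m$. By the Chinese remainder theorem, if $T_1,\dots,T_s$ are finite, simple and pairwise non-isomorphic, then
\begin{equation}\label{eq:cyclic}
 T_1^{k_1}\oplus\dots\oplus T_s^{k_s}\text{ is cyclic}\quad\Longleftrightarrow\quad k_j\le m(T_j)\text{ for all }j.
\end{equation}
Recall also that a finite module $X$ is cyclic if and only if $X/\!\rad X$ is.

\begin{definition}
For a finite simple module $T$ put
\[ \ell(T):=\prod_{i=1}^{m(T)}\bigl(1+q(T)^i\bigr). \]
The \emph{critical length} of a module $A$ is
\[ \lambda(A):=\min\bigl\{\ell(T)\bigm| T\text{ is finite simple and }T^{m(T)+1}\text{ embeds into }A\bigr\}, \]
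where $\min\emptyset=\infty$.
\end{definition}

By~\eqref{eq:cyclic}, we have $\lambda(A)=\infty$ if and only if every finite semisimple submodule of~$A$ is cyclic. For the regular module, this is related to the socle condition of~\cite{SZ} as follows.

\begin{lem}\label{lemma:embedding}
Let $R$ be a ring. If $\soc^*({}_RR)$ embeds into ${}_R(R/\!\rad R)$, then $\lambda({}_RR)=\infty$. The converse holds if $R$ is semilocal, i.e., if $R/\!\rad R$ is semisimple.
\end{lem}

\begin{proof}
Let $S:=R/\!\rad R$, let $T$ be a finite simple module, and let $P$ be the annihilator of~$T$ in~$S$. Every copy of $T$ in $S$ lies in the left ideal $W:=\{s\in S\mid Ps=0\}$. Since $(W\cap P)^2=0$ and $\rad S=0$, we have $W\cap P=0$. So $W$ embeds into $S/P\cong T^{m(T)}$, and $T^{m(T)+1}$ does not embed into~$S$. This proves the first claim. If $S$ is semisimple, then each finite simple $T$ occurs in~$S$ with multiplicity exactly $m(T)$, which gives the second.
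\end{proof}

Although the converse fails in general, the two character-theoretic conditions of~\cite[Thms.~2.6 and~3.6]{SZ} are always equivalent to $\lambda=\infty$. We record this for comparison; it is not needed later. Let $\widehat A$ be the compact right module of characters of the discrete module~$A$. In the terminology of~\cite{SZ}, a character is \emph{finitarily torsion-free} if it is nontrivial on every nonzero finite submodule, and $\widehat A$ is \emph{almost monothetic} if it is not a finite union of proper closed submodules.

\begin{prop}\label{proposition:characters}
For any module $A$, the following are equivalent:
\begin{enumerate}
\item $\lambda(A)=\infty$,
\item $A$ has a finitarily torsion-free character,
\item $\widehat A$ is almost monothetic.
\end{enumerate}
\end{prop}

\begin{proof}
We adapt the arguments of~\cite{SZ}. Let $\theta_q$ be a nontrivial additive character of~$\F_q$. By Pontryagin duality, the proper closed submodules of finite index in $\widehat A$ are the annihilators of the nonzero finite submodules of~$A$.

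$(1)\Rightarrow(2)$. Each homogeneous component of $\soc^*(A)$ embeds into the corresponding ring $\Mat_m(\F_q)$, on which $\theta_q\circ\tr$ is nontrivial on every nonzero left ideal. The resulting characters of the components define a character of their direct sum. It extends to~$A$, since the circle group is divisible. The extension is as required, because every nonzero finite submodule contains a simple submodule of some component.

$(2)\Rightarrow(3)$. A finitarily torsion-free character lies in no proper closed submodule of finite index. Now apply Lemma~\ref{lemma:neumann}.

$(3)\Rightarrow(1)$. Suppose that $A$ contains $X=T^{m+1}=\F_q^{m\times(m+1)}$. Every character of $X$ has the form $x\mapsto\theta_q(\tr(xy))$ with $y\in\F_q^{(m+1)\times m}$, and so is trivial on the nonzero submodule $\{x\mid xy=0\}$. Hence the annihilators of the finitely many nonzero submodules of $X$ cover~$\widehat A$.
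\end{proof}

\section{Pseudo-injectivity and direct finiteness}\label{section:length.one}

We next deal with codes of length one. A module $A$ is \emph{pseudo-injective} if every injective homomorphism from a submodule of $A$ into $A$ extends to an endomorphism of~$A$. This is equivalent to $A$ being invariant under all automorphisms of its injective hull~\cite{ESS}. A ring $R$ is \emph{left pseudo-injective} if ${}_RR$ is pseudo-injective, and \emph{Dedekind-finite} if $ab=1$ implies $ba=1$. A module is \emph{directly finite} if its endomorphism ring is Dedekind-finite. In particular, ${}_RR$ is directly finite if and only if $R$ is Dedekind-finite.

The following proposition takes the place of the lemma of Bass used in~\cite[Lem.~1.6]{SZ}. Its ingredients come from the known cancellation theory of injective and automorphism-invariant modules, cf.~\cite[Ch.~1]{MM} and~\cite{GKS}. We include a full proof.

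\begin{prop}\label{proposition:length.one}
For any module $A$, the following are equivalent:
\begin{enumerate}
\item every injective homomorphism from a submodule of $A$ into $A$ extends to an automorphism of $A$,
\item $A$ is pseudo-injective and directly finite.
\end{enumerate}
\end{prop}

\begin{proof}
$(1)\Rightarrow(2)$. Pseudo-injectivity is clear. If $ab=1$ in $\End(A)$, then $b$ is injective, hence an automorphism by~(1), and so $ba=1$.

$(2)\Rightarrow(1)$. Let $E$ be the injective hull of $A$, and let $S\subseteq\End(E)$ be the subring of those endomorphisms which map $A$ into itself. It contains all automorphisms of~$E$. Hence it contains every $s$ with $s^2=0$, as $1+s$ is then invertible.

We first claim that $E$ has no submodule isomorphic to $X^{(\mathbb N)}$ with $X\ne0$. Otherwise, an injective hull $Y$ of such a submodule is a nonzero direct summand of $E$ with $Y\cong Y\oplus Y$. Fix a complement of $Y$ and regard $\End(Y)$ as a corner of $\End(E)$, with identity~$e$. This corner is a ring of $2\times2$ matrices. Matrices with a single nonzero entry off the diagonal have square zero, and their sums and products exhaust the corner. Thus $\End(Y)\subseteq S$. Since $Y\cong Y\oplus Y$, there are $a,b\in\End(Y)$ with $ab=e\ne ba$. Then $a':=a+1-e$ and $b':=b+1-e$ belong to $S$, we have $a'b'=1$, and $1-b'a'$ is a nonzero idempotent. The image of this idempotent meets the essential submodule $A$ nontrivially, so its restriction to $A$ is nonzero. This contradicts direct finiteness and proves the claim.

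Now consider an injective homomorphism from a submodule of $A$ into~$A$. By Zorn's lemma, it extends to a maximal isomorphism $f\colon N\to N'$ between submodules of~$E$. As $f$ extends injectively to an injective hull of $N$ in~$E$, the modules $N$ and $N'$ are injective. Write $E=N\oplus X=N'\oplus X'$. By maximality, no nonzero submodule of $X'$ embeds into~$X$. On the other hand, every nonzero submodule of $X^k$ has a nonzero submodule which embeds into~$X$, as one sees by induction on $k$, using a coordinate projection. Hence $X'$ meets every copy of $X^k$ in $E$ trivially.

Let $g\colon E\to N$ be equal to $f^{-1}$ on $N'$ and to zero on $X'$, so that $\ker g=X'$. Consider
\[ h_k\colon X^k\to E,\qquad (x_0,\dots,x_{k-1})\mapsto x_0+g(x_1)+\dots+g^{k-1}(x_{k-1}). \]
If $h_k$ is injective, then so is $g\circ h_k$ by the previous paragraph, and then so is $h_{k+1}$, because $X\cap N=0$. Thus all $h_k$ are injective and $X^{(\mathbb N)}$ embeds into~$E$. The claim gives $X=0$, and by symmetry $X'=0$. So $f\in\Aut(E)$. Both $f$ and $f^{-1}$ preserve~$A$, whence $f|_A$ is the required automorphism.
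\end{proof}

For rings, these conditions turn the homogeneous components of the finitary socle into minimal ideals. We write $l(H)$ and $r(H)$ for the left and right annihilators of an ideal~$H$.

\begin{lem}\label{lemma:minimal.ideals}
Let $R$ be Dedekind-finite and left pseudo-injective. The nonzero homogeneous components of $\soc^*({}_RR)$ are exactly the finite minimal ideals of~$R$. If $H\cong T^k$ is one of them, with $m=m(T)$ and $q=q(T)$, then
\[ R/l(H)\cong\Mat_m(\F_q)\qquad\text{and}\qquad R/r(H)\cong\Mat_k(\F_q). \]
\end{lem}

\begin{proof}
Let $H$ be a nonzero homogeneous component. It is an ideal, and every automorphism of ${}_RR$ maps it onto itself. By Proposition~\ref{proposition:length.one}, every injective endomorphism of ${}_RH$ is therefore surjective. Hence $H$ has finite length, say $H\cong T^k=\F_q^{m\times k}$. Clearly $l(H)=\ann T$.

The endomorphisms of ${}_RH$ are the right multiplications by $k\times k$ matrices. So the right action of $R$ on $H$ defines a ring homomorphism $R\to\Mat_k(\F_q)$ with kernel $r(H)$. By Proposition~\ref{proposition:length.one}, its image contains all invertible matrices. These generate $\Mat_k(\F_q)$ as a ring, so the homomorphism is surjective. As $\F_q^{m\times k}$ is a simple bimodule over the two matrix rings, $H$ is a minimal ideal.

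Conversely, a finite minimal ideal contains a finite minimal left ideal. Thus it meets some component $H$ nontrivially, and equals $H$ by minimality of both.
\end{proof}

Utumi~\cite{utumi} proved that two-sided self-injective rings are Dedekind-finite. We need the same for pseudo-injective rings, and give a direct argument with the matrix units of Jacobson~\cite{jacobson}.

\begin{lem}\label{lemma:utumi}
A left and right pseudo-injective ring is Dedekind-finite.
\end{lem}

\begin{proof}
Let $ab=1$ in such a ring~$R$, and put $e_{ij}:=b^i(1-ba)a^j$ for $i,j\ge0$. Then
\[ e_{ij}e_{kl}=\delta_{jk}e_{il},\qquad e_{ij}a=e_{i,j+1},\qquad ae_{i+1,j}=e_{ij},\qquad ae_{0j}=0. \]
On the left ideal $I:=\{x\mid xe_{ii}=0\text{ for almost all }i\}$, the formula $f(x):=\sum_{i\ge1}xe_{i0}$ defines an endomorphism with $f^2=0$. Since $\mathrm{id}+f$ is injective, it is a right multiplication. Hence $f$ is right multiplication by some $v\in R$. Symmetrically, there is $u\in R$ with $uy=\sum_{j\ge1}e_{0j}y$ whenever $e_{jj}y=0$ for almost all~$j$.

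The relations above show that $x:=ua-u+e_{01}$ satisfies $xe_{ii}=0$ for all $i\ge0$, and that $y:=av-v-e_{00}$ satisfies $e_{ii}y=0$ for all $i\ge0$. Thus $xv=0$ and $uy=0$. As $e_{01}v=e_{00}$ and $ue_{00}=0$, these equations read $uav=uv-e_{00}$ and $uav=uv$. Therefore $1-ba=e_{00}=0$.
\end{proof}

\section{The isometry equation over arbitrary rings}\label{section:equation}

The \emph{Hamming weight} $\wH(x)$ of $x\in A^n$ is the number of nonzero entries of~$x$. Write $\one_K$ for the indicator function of a set~$K$. For a homomorphism $\phi\colon M\to A^n$ with components $\phi_i$, we have
\begin{equation}\label{eq:weight}
 \wH(\phi(x))=n-\sum_{i=1}^n\one_{\ker\phi_i}(x)\qquad(x\in M).
\end{equation}
This leads to equation~\eqref{eq:isometry} below, which Dyshko calls the isometry equation. He determined the least length of a nontrivial solution for matrix modules, by restricting to a submodule of minimal dimension~\cite[Sec.~4]{dyshko}. Xu, Kan and Han extended this result to finite lattices~\cite[Sec.~5]{XKH}. The next theorem builds on the same idea of restriction. It needs no finiteness assumption, and it places the obstruction in one of the quotients $M/K$, where the alphabet can detect it. For the M\"obius function $\mu$, see the appendix.

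\begin{thm}\label{theorem:equation}
Let $K_1,\dots,K_n$ and $L_1,\dots,L_n$ be submodules of a module $M$ such that
\begin{equation}\label{eq:isometry}
 \sum_{i=1}^n\one_{K_i}=\sum_{i=1}^n\one_{L_i}.
\end{equation}
Suppose that the two lists are not permutations of each other. Then there are a finite simple module $T$ and a member $K$ of one of the lists such that $\ell(T)\le n$ and $T^{m(T)+1}$ embeds into~$M/K$.
\end{thm}

\begin{proof}
For a submodule $K\le M$ let
\[ c(K):=|\{i\mid K_i=K\}|-|\{i\mid L_i=K\}|. \]
The set $\mathcal K:=\{K\mid c(K)\ne0\}$ is finite and nonempty, and $\sum_K|c(K)|\le2n$. For $P\le M$ put
\[ F(P):=\sum_{K\in\mathcal K,\ K\supseteq P}c(K). \]
Equation~\eqref{eq:isometry} says that $F(Rx)=0$ for every $x\in M$.

We begin by finding a suitable finite subquotient. Let $\mathcal L$ be the finite set of intersections of nonempty subsets of~$\mathcal K$. If $K$ is maximal in $\mathcal K$, then $F(K)=c(K)\ne0$. So we may choose $N\in\mathcal L$ minimal subject to $t:=F(N)\ne0$. Let $\mathcal K':=\{K\in\mathcal K\mid N\nsubseteq K\}$. For every submodule $P\le N$,
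\begin{equation}\label{eq:dichotomy}
 F(P)=\begin{cases}0&\text{if $P$ is contained in a member of $\mathcal K'$,}\\ t&\text{otherwise.}\end{cases}
\end{equation}
Indeed, in the second case $P$ and $N$ lie in the same members of~$\mathcal K$. In the first case, let $\overline P\in\mathcal L$ be the intersection of all members of $\mathcal K$ containing~$P$. Since $N$ is an intersection of some of these members, $\overline P\subseteq N$. The inclusion is proper, because $\overline P$ lies in a member of~$\mathcal K'$. Hence $F(P)=F(\overline P)=0$ by the choice of~$N$.

Applying~\eqref{eq:dichotomy} to cyclic submodules, we see that the submodules $K\cap N$ with $K\in\mathcal K'$ cover~$N$. Let $\mathcal K''$ consist of those $K\in\mathcal K'$ for which $K\cap N$ has finite index in~$N$. By Lemma~\ref{lemma:neumann}, we still have $N\subseteq\bigcup\mathcal K''$. The submodule $D:=N\cap\bigcap\mathcal K''$ has finite index in~$N$. We may therefore choose a submodule $Y$ minimal subject to
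\[ D\le Y\le N\qquad\text{and}\qquad F(Y)\ne0. \]
Then $F(Y)=t$ by~\eqref{eq:dichotomy}, and $X:=Y/D$ is finite.

The module $X$ is not cyclic. For if $Y=D+Rx$, then $x$ lies in some $K\in\mathcal K''$. As $D\subseteq K$, we would get $Y\subseteq K$ and thus $F(Y)=0$. Consequently $X/\!\rad X$ is not cyclic either. By~\eqref{eq:cyclic}, it contains a copy of $T^{m(T)+1}$ for some finite simple module~$T$.

We now compute the coefficients induced on~$X$. For $D\le P\le Y$ let
\[ c'(P):=\sum_{K\in\mathcal K,\ K\cap Y=P}c(K). \]
A submodule $K$ contains $P$ if and only if $K\cap Y$ does. Together with the minimality of~$Y$, this gives
\[ \sum_{P\le Q\le Y}c'(Q)=F(P)=\begin{cases}t&\text{if }P=Y,\\0&\text{if }D\le P<Y.\end{cases} \]
Up to the factor $t$, this is the recursion~\eqref{eq:moebius} defining the M\"obius function. Hence $c'(P)=t\,\mu_X(P/D)$ whenever $D\le P\le Y$.

Define $P_0$ by $P_0/D=\rad X$. By Lemma~\ref{lemma:moebius}(2) we have $c'(P_0)\ne0$, so there is $K\in\mathcal K$ with $K\cap Y=P_0$. Then $X/\!\rad X\cong Y/(K\cap Y)$ embeds into $M/K$, and so does $T^{m(T)+1}$. Finally, $t$ is a nonzero integer, so the same lemma yields
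\[ 2n\ \ge\ \sum_{L\in\mathcal K}|c(L)|\ \ge\sum_{D\le P\le Y}|c'(P)|\ \ge\ \sum_{Q\le X}|\mu_X(Q)|\ \ge\ \prod_{i=0}^{m(T)}\bigl(1+q(T)^i\bigr)\ =\ 2\ell(T).\qedhere \]
\end{proof}

\begin{cor}\label{corollary:kernels}
Let $A$ and $M$ be modules and let $1\le n<\lambda(A)$. If $\phi,\psi\colon M\to A^n$ are homomorphisms with $\wH\circ\phi=\wH\circ\psi$, then there is $\sigma\in S_n$ such that $\ker\psi_i=\ker\phi_{\sigma i}$ for all~$i$.
\end{cor}

\begin{proof}
By~\eqref{eq:weight}, the two lists of kernels satisfy~\eqref{eq:isometry}. For each of these kernels $K$, the quotient $M/K$ embeds into~$A$. If there were no such $\sigma$, Theorem~\ref{theorem:equation} would give $\lambda(A)\le n$.
\end{proof}

\section{The extension theorem for arbitrary rings and modules}\label{section:main}

We now combine the two preceding sections. A \emph{monomial transformation} of $A^n$ is a map
\[ (x_1,\dots,x_n)\mapsto\bigl(u_1(x_{\sigma1}),\dots,u_n(x_{\sigma n})\bigr) \]
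with $\sigma\in S_n$ and $u_1,\dots,u_n\in\Aut(A)$.

\begin{definition}
A module $A$ has the \emph{extension property in length $n$} if, for every submodule $C\le A^n$, every homomorphism $C\to A^n$ preserving the Hamming weight is the restriction of a monomial transformation. If this holds for all $n\ge1$, we call $A$ a \emph{MacWilliams module}. A ring $R$ is \emph{left} (resp., \emph{right}) \emph{MacWilliams} if ${}_RR$ (resp., $R_R$) is a MacWilliams module.
\end{definition}

The automorphisms of ${}_RR$ are the right multiplications by units, so for rings this agrees with~\cite[Def.~4.3]{SZ}. The obstruction in the next lemma is Wood's~\cite[Thm.~4.1]{wood2}, taken in the length noted by Dyshko~\cite{dyshko}.

\begin{lem}\label{lemma:wood}
If $n\ge\lambda(A)$, then $A$ does not have the extension property in length~$n$.
\end{lem}

\begin{proof}
Let $X\cong T^{m(T)+1}$ be a submodule of $A$, where $T$ is finite simple and $\ell:=\ell(T)\le n$. List every submodule $P\le X$ with $\mu_X(P)>0$ exactly $\mu_X(P)$ times, obtaining $K_1,\dots,K_r$. List those with $\mu_X(P)<0$ exactly $-\mu_X(P)$ times, obtaining $L_1,\dots,L_s$. As $X$ is not cyclic, Lemma~\ref{lemma:moebius}(1) gives $\sum_i\one_{K_i}=\sum_i\one_{L_i}$. Evaluation at zero shows that $r=s$, and $r+s=2\ell$ by Lemma~\ref{lemma:moebius}(2).

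Since $X$ is semisimple, there are homomorphisms $\phi_i,\psi_i\colon X\to X\subseteq A$ with kernels $K_i$ and $L_i$, respectively, for $i\le\ell$. Put $\phi_i=\psi_i=0$ for $\ell<i\le n$. By~\eqref{eq:weight}, the resulting maps $\phi,\psi\colon X\to A^n$ satisfy $\wH\circ\phi=\wH\circ\psi$. In particular they have the same kernel, so $\phi(x)\mapsto\psi(x)$ is a weight preserving isomorphism $\phi(X)\to\psi(X)$. Because $\mu_X(X)=1$, exactly $n-\ell+1$ coordinates vanish identically on $\phi(X)$, and exactly $n-\ell$ on $\psi(X)$. Hence no monomial transformation maps the first code onto the second.
\end{proof}

Here is our main result.

\begin{thm}\label{theorem:main}
Let $R$ be any ring, let $A$ be any left $R$-module, and let $n\ge1$. Then $A$ has the extension property in length $n$ if and only if $A$ is pseudo-injective, $A$ is directly finite, and $n<\lambda(A)$.

In particular, $A$ is a MacWilliams module if and only if it is pseudo-injective and directly finite and all its finite semisimple submodules are cyclic.
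\end{thm}

\begin{proof}
($\Longrightarrow$) Lemma~\ref{lemma:wood} gives $n<\lambda(A)$. Let $0\ne N\le A$ and let $f\colon N\to A$ be an injective homomorphism. The map $(x,0,\dots,0)\mapsto(f(x),0,\dots,0)$ preserves the weight, so it extends to a monomial transformation. Necessarily $\sigma1=1$, and $u_1$ extends~$f$. By Proposition~\ref{proposition:length.one}, $A$ is pseudo-injective and directly finite.

($\Longleftarrow$) Let $\phi\colon C\to A^n$ be the inclusion of a submodule, and let $\psi\colon C\to A^n$ be a weight preserving homomorphism. Corollary~\ref{corollary:kernels} provides $\sigma\in S_n$ with $\ker\psi_i=\ker\phi_{\sigma i}$ for all~$i$. So $\phi_{\sigma i}(x)\mapsto\psi_i(x)$ is a well-defined injective homomorphism from a submodule of $A$ into~$A$. By Proposition~\ref{proposition:length.one}, it extends to some $u_i\in\Aut(A)$. Thus $\psi_i(x)=u_i(x_{\sigma i})$ for all $x\in C$ and all~$i$.
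\end{proof}

The theorem carries over to finitely supported words of infinite length, once unused coordinates are discarded.

\begin{cor}\label{corollary:infinite}
Let $A$ be a MacWilliams module, let $I$ and $J$ be sets, and let $\psi\colon C\to A^{(J)}$ be a weight preserving homomorphism on a submodule $C\le A^{(I)}$. Suppose that no coordinate vanishes identically on $C$ or on $\psi(C)$. Then there are a bijection $\sigma\colon J\to I$ and automorphisms $u_j$ of $A$ with $\psi_j(x)=u_j(x_{\sigma j})$ for all $x\in C$ and $j\in J$.
\end{cor}

\begin{proof}
Let $K_i:=\{x\in C\mid x_i=0\}$ and $L_j:=\ker\psi_j$. These are proper submodules of~$C$. As in the proof above, it suffices to show that each proper submodule $K$ occurs equally often in the two families. Fix $x\in C\setminus K$. Only finitely many $K_i$ and $L_j$ do not contain~$x$. Hence there is a finitely generated $N\le C$ with $x\in N$ such that, for every member $L$ of either family, $L\cap N=K\cap N$ implies $L=K$. The codes $N$ and $\psi(N)$ involve only finitely many coordinates, so after padding with zeros we may regard them as codes of the same finite length. By Corollary~\ref{corollary:kernels}, the proper submodule $K\cap N$ of $N$ occurs equally often among the $K_i\cap N$ and among the $L_j\cap N$.
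\end{proof}

We turn to the characterization of MacWilliams rings.

\begin{thm}\label{theorem:rings}
A ring $R$ is left MacWilliams if and only if it is Dedekind-finite and left pseudo-injective and satisfies one (and then each) of the following conditions:
\begin{enumerate}
\item every finite semisimple left ideal of $R$ is principal,
\item every finite minimal ideal of $R$ is principal as a left ideal,
\item $|R/r(H)|\le|R/l(H)|$ for every finite minimal ideal $H$ of $R$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{theorem:main}, it suffices to show that each condition is equivalent to $\lambda({}_RR)=\infty$ when $R$ is Dedekind-finite and left pseudo-injective. For~(1) this follows from~\eqref{eq:cyclic}. By Lemma~\ref{lemma:minimal.ideals}, both (2) and~(3) say that $k\le m(T)$ for every nonzero homogeneous component $H\cong T^k$ of $\soc^*({}_RR)$.
\end{proof}

For several large classes of rings the criterion simplifies. Left Artinian rings are semilocal, so the first statement below contains~\cite[Thm.~4.7]{SZ}.

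\begin{cor}\label{corollary:classes}
Let $R$ be a ring.
\begin{enumerate}
\item If $R$ is semilocal, then it is left MacWilliams exactly when it is left pseudo-injective and $\soc^*({}_RR)$ embeds into ${}_R(R/\!\rad R)$.
\item If $R$ is commutative or local, then it is left MacWilliams exactly when it is left pseudo-injective.
\item If $R$ is semiprime (e.g., von Neumann regular) or has no nonzero finite ideal, then it is left MacWilliams exactly when it is Dedekind-finite and left pseudo-injective.
\end{enumerate}
\end{cor}

\begin{proof}
Semilocal rings and commutative rings are Dedekind-finite. So (1) follows from Theorem~\ref{theorem:main} and Lemma~\ref{lemma:embedding}. For (2) and (3) we use Theorem~\ref{theorem:rings}. A commutative or local ring has no quotient $\Mat_k(\F_q)$ with $k\ge2$, so that $k=1$ in Lemma~\ref{lemma:minimal.ideals}. In a semiprime ring, $l(H)=r(H)$ for every ideal~$H$. If there is no nonzero finite ideal, then the condition on minimal ideals is vacuous.
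\end{proof}

Finally we consider both sides at once, extending~\cite[Cor.~4.9]{SZ}. Here the socle condition of Schneider and Zumbr\"agel survives without any chain condition, with one exception.

\begin{thm}\label{theorem:two-sided}
For a ring $R$, consider the following statements:
\begin{enumerate}
\item $R$ is left and right MacWilliams,
\item $R$ is left and right pseudo-injective, and $R/l(H)\cong R/r(H)$ as rings for every finite minimal ideal $H$,
\item $R$ is left and right pseudo-injective, $\soc^*({}_RR)$ embeds into ${}_R(R/\!\rad R)$, and $\soc^*(R_R)$ embeds into $(R/\!\rad R)_R$.
\end{enumerate}
Then $(3)\Rightarrow(1)\Leftrightarrow(2)$. If $R$ has no ideal with exactly two elements, then all three statements are equivalent.
\end{thm}

\begin{proof}
Each statement implies that $R$ is pseudo-injective on both sides, hence Dedekind-finite by Lemma~\ref{lemma:utumi}. Now $(3)\Rightarrow(1)$ follows from Lemma~\ref{lemma:embedding} and Theorem~\ref{theorem:main}, applied on both sides. By Theorem~\ref{theorem:rings} and its right-hand version, (1) amounts to $|R/l(H)|=|R/r(H)|$ for all finite minimal ideals~$H$. This is equivalent to~(2) by Lemma~\ref{lemma:minimal.ideals}.

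Assume (1) and (2), and let $H$ be a finite minimal ideal with $|H|>2$. Put $P:=l(H)$. By Lemma~\ref{lemma:minimal.ideals} and its proof, $H$ is the bimodule $\F_q^{m\times m}$ for some $m$ and~$q$. Thus ${}_RH\cong{}_R(R/P)$, and left multiplication identifies $R/P$ with $\End(H_R)\cong\Mat_m(\F_q)$. This ring contains a field with $q^m>2$ elements, and therefore an element $\alpha$ such that $\alpha$ and $\alpha-1$ are invertible.

Choose a right ideal $C$ maximal subject to $H\cap C=0$, so that $H\oplus C$ is essential in~$R_R$. By right pseudo-injectivity, $\alpha\oplus\mathrm{id}_C$ is left multiplication by an element $1+z$ of~$R$. Then $zC=0$, and $z+P$ is a unit of~$R/P$. For $p\in P$, left multiplication by $1-pz$ is the identity on $H\oplus C$, and hence injective on~$R$. By the right-hand version of Proposition~\ref{proposition:length.one}, $1-pz$ is a unit. So the left ideal $Pz$ lies in $\rad R$, and
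\[ R/P\to R/\!\rad R,\qquad s+P\mapsto sz+\rad R \]
is a well-defined homomorphism of left modules. It is injective, since $\rad R\subseteq P$ and $z+P$ is a unit.

If there is no ideal with two elements, this shows that every homogeneous component of $\soc^*({}_RR)$ embeds into ${}_R(R/\!\rad R)$. Distinct components have distinct simple types, so their direct sum embeds as well. The same argument applies on the right, and (3) follows.
\end{proof}

\section{Examples beyond the Artinian case}\label{section:examples}

None of the three requirements in Theorem~\ref{theorem:rings} follows from the other two. The ring $\mathbb Z$ lacks only pseudo-injectivity. The ring of endomorphisms of an infinite-dimensional rational vector space, written on the right, is left self-injective and lacks only Dedekind-finiteness. A finite quasi-Frobenius ring which is not Frobenius lacks only the condition on finite ideals.

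Our first example shows that the hypotheses in Corollary~\ref{corollary:classes}(1) and in the last sentence of Theorem~\ref{theorem:two-sided} cannot be omitted.

\begin{example}\label{example:boolean}
\emph{There is a countable commutative MacWilliams ring $R$ which is not self-injective and for which $\soc^*(R)$ does not embed into $R/\!\rad R$.}

Let $B$ be the ring of eventually constant sequences in~$\F_2$, a familiar example of a pseudo-injective ring that is not self-injective~\cite{ESS}. Write $b_\infty$ for the limit of $b\in B$, and let $P:=\{b\in B\mid b_\infty=0\}$. Define
\[ R:=B\oplus\F_2\epsilon,\qquad \epsilon^2=0,\qquad b\epsilon=\epsilon b=b_\infty\epsilon\quad(b\in B). \]
The ideal $H:=\{0,\epsilon\}$ is both the radical of $R$ and the annihilator of $P$ in~$R$.

Let $f\colon I\to R$ be an injective homomorphism on an ideal~$I$. The $k$-th unit sequence annihilates $b+c\epsilon$ if and only if $b_k=0$. Since $x$ and $f(x)$ have the same annihilator, $g(x):=f(x)-x$ lies in $H$ for all $x\in I$. Suppose that $x=b+c\epsilon\in I$ with $b\in P$. Then $b=bx\in I$ and $g(b)=bg(x)=0$. If $c\ne0$, then $\epsilon\in I$, and $g(\epsilon)=0$ because $f(\epsilon)$ is a nonzero element of~$H$. So $g$ vanishes on $I\cap(P+H)$, which is the kernel of the map $I\to H$, $x\mapsto x\epsilon$. As $|H|=2$, either $g$ is zero or it equals this map. Hence $f$ is multiplication by $1$ or by $1+\epsilon$, and $R$ is MacWilliams by Corollary~\ref{corollary:classes}(2).

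The finite minimal ideal $H$ is annihilated by~$P$, whereas no nonzero element of $R/\!\rad R\cong B$ is. So $H$ does not embed into $R/\!\rad R$. Moreover, the projection $P\oplus H\to H$ is not a multiplication, since an element annihilating $P$ lies in $H$ and annihilates~$H$. Thus $R$ is not self-injective.
\end{example}

Lemma~2.2(2) in the arXiv version of~\cite{GS} asserts that extendability of isometries in length two forces self-injectivity. Example~\ref{example:boolean} shows that this is not so. The argument given there needs arbitrary monomorphisms from submodules of $R^2$ to extend, and not only the weight preserving ones. The theorems of~\cite{GS} quoted in the introduction do not depend on that assertion.

The second example shows that the question on left--right symmetry in~\cite{SZ} has a negative answer once the chain condition is removed.

\begin{example}\label{example:asymmetric}
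\emph{Let $q$ be a prime power and $m\ge1$. There is a two-sided self-injective ring $R$ which is left MacWilliams, while $R_R$ has the extension property in length $n$ if and only if $n<\prod_{j=1}^m(1+q^j)$.}

For $i\in\mathbb Z$ put $m_i:=m+1$ if $i\le0$, and $m_i:=m$ if $i>0$. Let
\[ R:=\prod_{i\in\mathbb Z}\Mat_{m_i}(\F_q)\ \times\ \prod_{i\in\mathbb Z}\F_q^{m_i\times m_{i+1}},\qquad (a,x)(b,y):=\bigl((a_ib_i)_i,\,(a_iy_i+x_ib_{i+1})_i\bigr). \]
Denote by $e_i$ the identity of the factor $\Mat_{m_i}(\F_q)$, and by $H_i$ the factor $\F_q^{m_i\times m_{i+1}}$. Through the ring homomorphism
\[ (a,x)\mapsto\begin{pmatrix}a_i&x_i\\0&a_{i+1}\end{pmatrix}, \]
the columns of length $m_i+m_{i+1}$ form a left $R$-module $U_i$, and the rows of that length form a right $R$-module~$V_i$. Looking at the second block column and the first block row, we find $Re_{i+1}\cong U_i^{m_{i+1}}$ and $e_iR\cong V_i^{m_i}$. So $U_i$ and $V_i$ are projective. They are also $\F_q$-duals of each other, and hence injective. Consequently ${}_RR\cong\prod_iRe_i$ and $R_R\cong\prod_ie_iR$ are injective. By Lemma~\ref{lemma:utumi}, $R$ is Dedekind-finite.

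Each $H_i$ is a minimal ideal, and there are no others. Indeed, if $a_i\ne0$, then $0\ne(a,x)H_i\subseteq H_i$, and if $x_i\ne0$, then $0\ne e_i(0,x)\in H_i$. We have
\[ R/l(H_i)\cong\Mat_{m_i}(\F_q)\qquad\text{and}\qquad R/r(H_i)\cong\Mat_{m_{i+1}}(\F_q). \]
Since $m_{i+1}\le m_i$ for all~$i$, Theorem~\ref{theorem:rings} shows that $R$ is left MacWilliams. By the right-hand version of Lemma~\ref{lemma:minimal.ideals}, the $H_i$ are the nonzero homogeneous components of $\soc^*(R_R)$. Only $H_0$ fails to be cyclic as a right module: it is the sum of $m+1$ copies of the row module of $\Mat_m(\F_q)$. Hence $\lambda(R_R)=\prod_{j=1}^m(1+q^j)$, and Theorem~\ref{theorem:main} gives the claim.
\end{example}

Right perfect left MacWilliams rings are left self-injective by~\cite{GS}, while the ring in Example~\ref{example:boolean} has infinitely many maximal ideals. We do not know what happens in between.

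\begin{quest}
Is every semilocal left MacWilliams ring left self-injective?
\end{quest}

\appendix

\section{Coverings and M\"obius functions}

We collect the two classical combinatorial tools used above.

\begin{lem}[B.~H.~Neumann~\cite{neumann}]\label{lemma:neumann}
If a group is the union of finitely many subgroups, then it is the union of those among them which have finite index.
\end{lem}

For a finite module $X$, the \emph{M\"obius function} $\mu_X$ is the unique integer-valued function on the submodules of $X$ such that, for every $P\le X$,
\begin{equation}\label{eq:moebius}
 \sum_{P\le Q\le X}\mu_X(Q)=\begin{cases}1&\text{if }P=X,\\0&\text{otherwise.}\end{cases}
\end{equation}
The following computation is standard, cf.~\cite{rota}.

\begin{lem}\label{lemma:moebius}
Let $X$ be a finite module with $X/\!\rad X\cong T_1^{k_1}\oplus\dots\oplus T_s^{k_s}$, where the $T_j$ are simple and pairwise non-isomorphic. Put $q_j:=q(T_j)$.
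\begin{enumerate}
\item If $X$ is not cyclic, then $\sum_{P\le X}\mu_X(P)\one_P=0$.
\item We have $\mu_X(\rad X)\ne0$ and
\[ \sum_{\rad X\le P\le X}|\mu_X(P)|=\prod_{j=1}^s\prod_{i=0}^{k_j-1}(1+q_j^i). \]
\end{enumerate}
\end{lem}

\begin{proof}
The value at $x$ of the sum in (1) is the left-hand side of~\eqref{eq:moebius} for the proper submodule~$Rx$, hence zero.

For (2), note that the submodules containing $\rad X$ form the product of the subspace lattices of $\F_{q_1}^{k_1},\dots,\F_{q_s}^{k_s}$. We use Cauchy's binomial theorem,
\[ \sum_{d=0}^k\binom kd_{\!q}\,q^{\binom d2}z^d=\prod_{i=0}^{k-1}(1+q^iz), \]
where $\binom kd_q$ counts the subspaces of codimension $d$ in~$\F_q^k$. To a submodule $P\supseteq\rad X$ corresponding to subspaces of codimensions $d_1,\dots,d_s$, assign the nonzero integer $\prod_j(-1)^{d_j}q_j^{\binom{d_j}2}$. The case $z=-1$ shows that these integers satisfy~\eqref{eq:moebius} for all $P\supseteq\rad X$, so they are the values $\mu_X(P)$. The case $z=1$ gives the sum of their absolute values.
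\end{proof}

\begin{thebibliography}{99}

\bibitem{dyshko} S.~Dyshko, \emph{Geometric approach to the MacWilliams extension theorem for codes over modules}, arXiv:1507.05212.

\bibitem{ESS} N.~Er, S.~Singh, A.~K.~Srivastava, \emph{Rings and modules which are stable under automorphisms of their injective hulls}, J.~Algebra \textbf{379} (2013), 223--229.

\bibitem{GKS} P.~A.~Guil Asensio, D.~Keskin T\"ut\"unc\"u, A.~K.~Srivastava, \emph{Modules invariant under automorphisms of their covers and envelopes}, Israel J.~Math. \textbf{206} (2015); arXiv:1404.7090.

\bibitem{GS} P.~A.~Guil Asensio, A.~K.~Srivastava, \emph{MacWilliams extending conditions and quasi-Frobenius rings}, J.~Algebra \textbf{605} (2022); arXiv:2205.01830.

\bibitem{iovanov1} M.~C.~Iovanov, \emph{Frobenius--Artin algebras and infinite linear codes}, J.~Pure Appl. Algebra \textbf{220} (2016), 560--576.

\bibitem{iovanov2} M.~C.~Iovanov, \emph{On infinite MacWilliams rings and minimal injectivity conditions}, Proc. Amer. Math. Soc. \textbf{150} (2022).

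\bibitem{jacobson} N.~Jacobson, \emph{Some remarks on one-sided inverses}, Proc. Amer. Math. Soc. \textbf{1} (1950), 352--355.

\bibitem{lam1} T.~Y.~Lam, \emph{A first course in noncommutative rings}, 2nd ed., Springer, 2001.

\bibitem{lam2} T.~Y.~Lam, \emph{Lectures on modules and rings}, Springer, 1999.

\bibitem{macwilliams} F.~J.~MacWilliams, \emph{Combinatorial problems of elementary abelian groups}, Ph.D. thesis, Radcliffe College, 1962.

\bibitem{MM} S.~H.~Mohamed, B.~J.~M\"uller, \emph{Continuous and discrete modules}, Cambridge University Press, 1990.

\bibitem{neumann} B.~H.~Neumann, \emph{Groups covered by permutable subsets}, J.~London Math. Soc. \textbf{29} (1954), 236--248.

\bibitem{rota} G.-C.~Rota, \emph{On the foundations of combinatorial theory I. Theory of M\"obius functions}, Z.~Wahrscheinlichkeitstheorie verw. Gebiete \textbf{2} (1964), 340--368.

\bibitem{SZ} F.~M.~Schneider, J.~Zumbr\"agel, \emph{MacWilliams' extension theorem for infinite rings}, Proc. Amer. Math. Soc. \textbf{147} (2019), 947--961; arXiv:1709.06070.

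\bibitem{utumi} Y.~Utumi, \emph{On continuous rings and self injective rings}, Trans. Amer. Math. Soc. \textbf{118} (1965), 158--173.

\bibitem{wood1} J.~A.~Wood, \emph{Duality for modules over finite rings and applications to coding theory}, Amer. J.~Math. \textbf{121} (1999), 555--575.

\bibitem{wood2} J.~A.~Wood, \emph{Code equivalence characterizes finite Frobenius rings}, Proc. Amer. Math. Soc. \textbf{136} (2008), 699--706.

\bibitem{wood3} J.~A.~Wood, \emph{Foundations of linear codes defined over finite modules: the extension theorem and the MacWilliams identities}, in: Codes over rings (Ankara, 2008), World Scientific, 2009, 124--190.

\bibitem{XKH} Y.~Xu, H.~Kan, G.~Han, \emph{Isometries and MacWilliams extension property for weighted poset metric}, arXiv:2202.01551.

\end{thebibliography}

\end{document}
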